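\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Achievable Moderate Deviations Constant for Streaming Slepian-Wolf Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two correlated sources are compressed separately as their blocks arrive, and each pair of blocks must be recovered within a delay of $T$ blocks. Zhou, Tan, and Motani proved a lower bound, proportional to $T$, on the moderate deviations constant of this problem at every boundary point of the Slepian-Wolf region. We give a short and self-contained proof of their theorem. A counting argument shows that sequential random binning has error probability at most $(6q)^T$ at all times, where $q$ is the largest of three Chernoff bounds for a single block, taken at a common parameter. One Taylor expansion then treats all boundary points together. The proof uses no memory truncation, no types, and no error exponent functions. It also weakens the condition on the rate backoff $\xi_n$ from $n\xi_n^2/\log n\to\infty$ to $n\xi_n^2\to\infty$. Small modifications give codes without common randomness, or codes that do not depend on the source distribution.
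\end{abstract}

\section{Introduction}

Cameras and sensors that observe a common scene produce correlated data over time, and a receiver can wait only so long for each piece. Zhou, Tan, and Motani~\cite{ztm} modeled this situation by a blockwise streaming version of Slepian-Wolf (SW) coding~\cite{sw}. In each time slot, each of two encoders sees $n$ new source symbols and emits one codeword. The decoder must reproduce the $k$-th pair of blocks in slot $k+T-1$.

In the moderate deviations regime, the rates lie at a distance of order $\xi_n$ from the boundary of the SW region, where $1/\sqrt n\ll\xi_n\ll1$. The error probability then behaves like $\exp(-\nu n\xi_n^2)$. The main result of~\cite{ztm} is an achievable constant $\nu$ that grows linearly with $T$. Our purpose is to prove this result by a much shorter route.

\subsection{Related Work}

The proof in~\cite{ztm} uses encoders whose memory is truncated periodically, following Lee, Tan, and Khisti~\cite{ltk}. Its decoder works in several stages, each of which minimizes a weighted empirical suffix entropy. Five families of error events are bounded by the method of types. The resulting exponents are rewritten in Gallager's form and expanded near the boundary, and a perturbation lemma is needed to minimize the expansions over a mixing parameter $\gamma$.

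The work closest to our argument is that of Draper, Chang, and Sahai~\cite{dcs}, who studied symbolwise streaming at fixed rates and growing delay. We take three things from them: sequential random binning, maximum likelihood decoding of the entire past, and the classification of errors by the two times at which a competitor first leaves the true sequences. Their bounds are already uniform in time. Their exponent is built from Gallager functions, with a separate optimization for each $\gamma$, and it is this exponent that is expanded in~\cite{ztm}.

Our other tools are also familiar. Summing a geometric series over the age of an error is how the moderate deviations result of~\cite{ltk} for a single channel is proved. Conditioning on the source and capping the union bound at one is the method of the random coding union bound~\cite{ppv}, which was applied to block SW coding in~\cite{cek}. The inequality $\min\{1,u\}\le u^\rho$ is Gallager's device~\cite{gallager}. To remove common randomness we borrow the time-invariance idea that Sukhavasi and Hassibi~\cite{sh} used for anytime channel codes.

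\subsection{Main Contributions}

The simplification comes from three observations.
\begin{enumerate}
\item At most $1/\pi$ outcomes can be as likely as an outcome of probability $\pi$. This count turns the bound on each error event into a product of moment generating functions, so neither types nor Gallager functions are needed.
\item One Chernoff parameter can serve all error events with no loss in the constant of~\cite{ztm}. The parameter $\gamma$ therefore plays no part in the error analysis or in the limit. It appears only at the end, in an elementary identity for two parabolas.
\item Only $2s+1$ error events reach back exactly $s$ blocks, and each has probability at most $q^s$. Their sum is bounded independently of time, so the encoders need no truncation.
\end{enumerate}
The first and third give the finite blocklength bound $(6q)^T$, and the second shows that this bound is strong enough.

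\subsection{Organization of the Paper}

Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:ex} contains two examples, and Section~\ref{sec:gen} states two generalizations. The whole proof of the theorem is in Section~\ref{sec:proof}, which relies only on the definitions in Section~\ref{sec:model}. Section~\ref{sec:conc} concludes, and the generalizations are proved in the Appendix.

\section{Streaming Slepian-Wolf Coding}\label{sec:model}

\subsection{Notation}

Logarithms are natural, and $[a:b]$ is the set of integers $j$ with $a\le j\le b$. The source is i.i.d.\ with distribution $P_{XY}$ on a finite set $\calX\times\calY$. Its $j$-th pair of length-$n$ blocks is $(\bX_j,\bY_j)$, and $\bX^t=(\bX_1,\ldots,\bX_t)$. For single blocks, $P(\bx,\by)$ and $P(\bx|\by)$ denote the $n$-fold products of $P_{XY}$ and $P_{X|Y}$.

\subsection{System Model and Problem Formulation}

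The model is that of~\cite[Definitions 1 and 2]{ztm}.

\begin{definition}\label{def:code}
An $(n,N_1,N_2,T,\epsilon_n)$-code has, for each $k\ge1$, encoders $f_k:\calX^{nk}\to[1:N_1]$ and $g_k:\calY^{nk}\to[1:N_2]$, and a decoder that maps the codewords $\{(f_j(\bX^j),g_j(\bY^j))\}_{j=1}^{k+T-1}$ to an estimate $(\hat\bX_k,\hat\bY_k)$. These maps may depend on common randomness that is independent of the source. They must satisfy
\begin{equation}\label{eq:crit}
\sup_{k\ge1}\Pr\big((\hat\bX_k,\hat\bY_k)\ne(\bX_k,\bY_k)\big)\le\epsilon_n .
\end{equation}
\end{definition}

\begin{definition}\label{def:md}
Fix a positive sequence with $\xi_n\to0$ and $n\xi_n^2\to\infty$, a rate pair $(R_1^*,R_2^*)$, and $\bm\theta=(\theta_1,\theta_2)\in\mathbb R^2$. The moderate deviations constant $\nu^*=\nu^*(R_1^*,R_2^*,\bm\theta,T)$ is the supremum of all $\nu$ for which some sequence of $(n,N_1,N_2,T,\epsilon_n)$-codes satisfies
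\begin{equation}\label{eq:md}
\limsup_{n\to\infty}\frac{\log N_i-nR_i^*}{n\xi_n}\le\theta_i\quad(i=1,2),
\qquad
\liminf_{n\to\infty}\frac{-\log\epsilon_n}{n\xi_n^2}\ge\nu .
\end{equation}
\end{definition}

In~\cite{ztm} the sequence must also satisfy $n\xi_n^2/\log n\to\infty$. We do not require this.

\subsection{Preliminaries and Assumptions}

For $(X,Y)\sim P_{XY}$, define the bounded random variables
\[
Z_1:=-\log P_{X|Y}(X|Y),\qquad Z_2:=-\log P_{Y|X}(Y|X),\qquad Z_3:=-\log P_{XY}(X,Y).
\]
Let $H_i$ and $V_i$ be the mean and variance of $Z_i$. Thus $H_1=H(X|Y)$, $H_2=H(Y|X)$, $H_3=H(X,Y)$, and the $V_i$ are the corresponding source dispersions. As in~\cite{ztm}, the three dispersions are positive and the sources are correlated, meaning that $I(X;Y)>0$ (see Section~\ref{sec:indep}).

To treat the sum rate like the other two rates, put
\[
R_3^*:=R_1^*+R_2^*,\qquad \theta_3:=\theta_1+\theta_2,\qquad N_3:=N_1N_2 .
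\]
The SW region is then given by $R_i^*\ge H_i$ for $i=1,2,3$. At a boundary point, the set of tight constraints $\calJ:=\{i:R_i^*=H_i\}$ is nonempty. We call $\bm\theta$ \emph{feasible} if $\theta_i>0$ for all $i\in\calJ$. The cases distinguished in~\cite{ztm} are as follows.
\begin{itemize}
\item Case (i): $R_1^*=H(X|Y)$ and $R_2^*>H(Y)$. Here $\calJ=\{1\}$.
\item Case (ii): $R_1^*=H(X|Y)$ and $R_2^*=H(Y)$. Here $\calJ=\{1,3\}$, since $H(Y)>H(Y|X)$.
\item Case (iii): $R_3^*=H(X,Y)$ and $H(X|Y)<R_1^*<H(X)$. Here $\calJ=\{3\}$.
\end{itemize}
Cases (iv) and (v) are Cases (ii) and (i) with the sources exchanged. In each case the feasible directions are exactly those allowed in~\cite{ztm}. Finally, define the parabolas
\[
p_i(\lambda):=\theta_i\lambda-\tfrac12V_i\lambda^2,\qquad i=1,2,3 .
\]

\subsection{Moderate Deviations Asymptotics}

\begin{theorem}\label{thm:main}
At every boundary point of the SW region, for every feasible $\bm\theta$ and every $T\ge1$,
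\begin{equation}\label{eq:main}
\nu^*\ge T\max_{\lambda>0}\,\min_{i\in\calJ}\,p_i(\lambda).
\end{equation}
Explicitly, the bound reads
\begin{align}
\text{Case (i):}\quad&\nu^*\ge\frac{T\theta_1^2}{2V_1},\label{eq:i}\\
\text{Case (ii):}\quad&\nu^*\ge T\min\left\{\inf_{\gamma\in[0,1]}\frac{(\theta_1+(1-\gamma)\theta_2)^2}{2(\gamma V_1+(1-\gamma)V_3)},\ \frac{(\theta_1+\theta_2)^2}{2V_3}\right\},\label{eq:ii}\\
\text{Case (iii):}\quad&\nu^*\ge\frac{T(\theta_1+\theta_2)^2}{2V_3},\label{eq:iii}
\end{align}
and symmetrically in Cases (iv) and (v).
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We make three remarks.
\begin{enumerate}
\item The bounds \eqref{eq:i}--\eqref{eq:iii} are those of~\cite[Theorem 2]{ztm}, under the same error criterion and for a larger class of sequences $\xi_n$.
\item It is argued in~\cite[Section V-A]{ztm} that without truncation the union bound grows with the block index $k$. That conclusion rests on bounding the contributions of all past blocks by the same quantity. In fact the contributions decay geometrically with age; see \eqref{eq:event} and \eqref{eq:sum}.
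\item Our encoders use the whole past, as Definition~\ref{def:code} permits. The encoders constructed in~\cite{ztm} have bounded memory, which is a feature of that construction and not part of the theorem.
\end{enumerate}

\section{Examples}\label{sec:ex}

\subsection{Doubly Symmetric Binary Source}

Let $X$ be a uniform bit, and let $Y$ be obtained by flipping $X$ with probability $\delta\in(0,1/2)$. Then $Z_3=Z_1+\log2$, so $V_1=V_3$. In Case (ii), the parabola with the smaller $\theta_i$ lies below the other for all $\lambda>0$. Hence \eqref{eq:main} gives $\nu^*\ge T(\min\{\theta_1,\theta_1+\theta_2\})^2/(2V_1)$.

\subsection{Independent Sources}\label{sec:indep}

Our proof of \eqref{eq:main} does not use $I(X;Y)>0$. For independent sources it applies at the corner with $\calJ=\{1,2,3\}$. The formula \eqref{eq:ii}, however, does need the sources to be correlated.

To see this, let $X$ and $Y$ be independent, $\xi_n=n^{-1/4}$, and $\bm\theta=(2,-1)$. The right side of \eqref{eq:ii} is positive, and any achievable $\nu>0$ would force $n\epsilon_n\to0$. Conditioning on the $X$ stream and the common randomness, and applying Fano's inequality to each of $\bY_1,\ldots,\bY_K$, we get
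\[
KnH(Y)\le(K+T-1)\log N_2+K(\log2+n\epsilon_n\log|\calY|).
\]
Letting $K\to\infty$ gives $\log N_2\ge nH(Y)-O(1)$, which contradicts $\theta_2=-1$.

\section{Some Generalizations}\label{sec:gen}

In~\cite{ztm}, deterministic codes are obtained only after \eqref{eq:crit} is relaxed, either to an average over $k$ or to finitely many $k$. The first part of the next result shows that no relaxation is needed. The second part shows that our approach retains the universality of the decoder in~\cite{ztm}.

\begin{proposition}\label{prop:gen}
Theorem~\ref{thm:main} remains true under either one of the following restrictions.
\begin{enumerate}
\item[(a)] There is no common randomness, so all encoders and decoders are deterministic.
\item[(b)] Given the alphabets and $(n,N_1,N_2,T)$, the randomized code does not depend on $P_{XY}$.
\end{enumerate}
\end{proposition}

The proof is in the Appendix and is not used elsewhere.

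\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Encoding and Decoding}

Choose all the values $f_j(\bx^j)$ and $g_j(\by^j)$, for all $j$, $\bx^j$ and $\by^j$, independently and uniformly from $[1:N_1]$ and $[1:N_2]$ respectively. These values are the common randomness.

At time $t:=k+T-1$, the decoder finds a most probable pair $(\tilde\bx^t,\tilde\by^t)$ among those that produce all the codewords received so far, breaking ties by any fixed rule. It outputs $(\tilde\bx_k,\tilde\by_k)$.

\subsection{Evaluation of the Error Probability}

\begin{lemma}\label{lem:fbl}
For $\rho\in(0,1]$, let
\[
q_i:=N_i^{-\rho}\big(\E[e^{\rho Z_i}]\big)^n,\qquad q:=\max\{q_1,q_2,q_3\}.
\]
The code above satisfies \eqref{eq:crit} with $\epsilon_n=(6q)^T$.
\end{lemma}

\begin{IEEEproof}
We may assume $6q<1$. Fix $k$, and let $(\bx^t,\by^t)$ be the realization of the source. Say that a pair $(\tilde\bx^t,\tilde\by^t)$ has \emph{depth} $(a,b)\in[0:t]^2$ if the longest common prefix of $\tilde\bx^t$ and $\bx^t$ has $t-a$ blocks, and that of $\tilde\by^t$ and $\by^t$ has $t-b$ blocks. Let $\calE_{a,b}$ be the event that some pair of depth $(a,b)$ is at least as probable as the true pair and produces the same codewords. If block $k$ is decoded wrongly, then $\calE_{a,b}$ occurs for some $(a,b)$ with $\max\{a,b\}\ge t-k+1=T$.

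Suppose that $a\ge b$, and put $\calA:=[t-a+1:t-b]$ and $\calB:=[t-b+1:t]$. Every pair of depth $(a,b)$ lies in
\[
\calS:=\{(\tilde\bx^t,\tilde\by^t):\ \tilde\bx^{t-a}=\bx^{t-a},\ \tilde\by^{t-b}=\by^{t-b}\}.
\]
Under the source distribution conditioned on $\calS$, the true pair has probability
\begin{equation}\label{eq:pi}
\pi:=\prod_{j\in\calA}P(\bx_j|\by_j)\prod_{j\in\calB}P(\bx_j,\by_j).
\end{equation}
Hence at most $1/\pi$ members of $\calS$ are at least as probable as the true pair.

A given pair of depth $(a,b)$ produces the true codewords with probability $N_1^{-a}N_2^{-b}$. Indeed, exactly $a$ prefixes of $\tilde\bx^t$ and $b$ prefixes of $\tilde\by^t$ differ from the true ones, and their codewords are drawn independently. The union bound and $\min\{1,u\}\le u^\rho$ give
\begin{align*}
\Pr(\calE_{a,b}\mid\bx^t,\by^t)&\le\big(\pi N_1^aN_2^b\big)^{-\rho}\\
&=\prod_{j\in\calA}\big(N_1P(\bx_j|\by_j)\big)^{-\rho}\prod_{j\in\calB}\big(N_3P(\bx_j,\by_j)\big)^{-\rho}.
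\end{align*}
The blocks are independent, so averaging over the source yields $\Pr(\calE_{a,b})\le q_1^{a-b}q_3^b$. Symmetrically, $\Pr(\calE_{a,b})\le q_2^{b-a}q_3^a$ when $b\ge a$. In both cases,
\begin{equation}\label{eq:event}
\Pr(\calE_{a,b})\le q^{\max\{a,b\}}.
\end{equation}
There are $2s+1\le3^s$ depths with $\max\{a,b\}=s$. The error probability is therefore at most
\begin{equation}\label{eq:sum}
\sum_{s\ge T}(3q)^s\le2(3q)^T\le(6q)^T,
\end{equation}
whatever the value of $k$.
\end{IEEEproof}

\subsection{Asymptotic Behavior of the Bound}\label{sec:asym}

Take $N_i=\lceil\exp(n(R_i^*+\theta_i\xi_n))\rceil$ for $i=1,2$. Since $V_i>0$, we have $R_i^*\ge H_i>0$. Rounding thus adds $o(1)$ to $\log N_i$, and the rate conditions in \eqref{eq:md} hold. Also $\log N_i\ge n(R_i^*+\theta_i\xi_n)$ for $i=1,2,3$.

Fix $\lambda>0$ and take $\rho=\lambda\xi_n$, which is at most one for large $n$. Because $Z_i$ is bounded, Taylor's theorem gives $\log\E[e^{\rho Z_i}]=\rho H_i+\frac12\rho^2V_i+O(\rho^3)$. Therefore
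\[
\frac{-\log q_i}{n\xi_n^2}\ge\frac{\lambda(R_i^*-H_i)}{\xi_n}+p_i(\lambda)-O(\xi_n).
\]
The right side tends to $p_i(\lambda)$ if $i\in\calJ$, and to $+\infty$ otherwise. Since $n\xi_n^2\to\infty$, the factor $6^T$ in Lemma~\ref{lem:fbl} is negligible, and $\nu^*\ge T\min_{i\in\calJ}p_i(\lambda)$. The function $\min_{i\in\calJ}p_i$ is continuous, vanishes at zero, is positive for small $\lambda>0$, and tends to $-\infty$. It thus has a maximizer $\lambda^*>0$, and \eqref{eq:main} follows.

\subsection{Evaluation of the Constant}

If $\calJ=\{i\}$, the maximum in \eqref{eq:main} is $\theta_i^2/(2V_i)$. This proves \eqref{eq:i} and \eqref{eq:iii}.

In Case (ii) we use a minimax argument. Let $m:=\min\{p_1,p_3\}$, and for $\gamma\in[0,1]$ let $h_\gamma:=\gamma p_1+(1-\gamma)p_3$. This is a concave parabola with maximum value
\[
\Phi(\gamma):=\frac{(\theta_1+(1-\gamma)\theta_2)^2}{2(\gamma V_1+(1-\gamma)V_3)}.
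\]
We claim that some $\gamma$ satisfies $h_\gamma(\lambda^*)=m(\lambda^*)$ and $h_\gamma'(\lambda^*)=0$.
\begin{itemize}
\item If $p_1(\lambda^*)\ne p_3(\lambda^*)$, then $m$ coincides with the lower parabola near $\lambda^*$, so that parabola has zero slope at $\lambda^*$. Take $\gamma\in\{0,1\}$ accordingly.
\item If $p_1(\lambda^*)=p_3(\lambda^*)$, the two slopes cannot be both positive or both negative, because $\lambda^*$ maximizes $m$. Some convex combination of them is then zero.
\end{itemize}
For this $\gamma$ we have $m(\lambda^*)=\Phi(\gamma)$. Since $m\le h_\gamma$ for every $\gamma$, it follows that $m(\lambda^*)=\min_{\gamma\in[0,1]}\Phi(\gamma)$. The second entry of the minimum in \eqref{eq:ii} is $\Phi(0)$, so \eqref{eq:main} is exactly \eqref{eq:ii}. Exchanging the sources gives Cases (iv) and (v), and the proof of Theorem~\ref{thm:main} is complete.\hfill$\blacksquare$

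\section{Conclusion}\label{sec:conc}

The achievability theorem of~\cite{ztm} follows from one finite blocklength inequality: up to a constant factor, a delay of $T$ blocks raises the Chernoff bound for a single block to the power $T$. We have not addressed the converse, and we make no claim that the constant in Theorem~\ref{thm:main} is optimal.

\appendix

\subsection{Proof of Proposition~\ref{prop:gen}(a)}

We show that a deterministic code attains the bound of Lemma~\ref{lem:fbl}. Again assume $6q<1$. Identify the codewords with residues modulo $N_1$ and $N_2$. Let $F_r:\calX^n\to\mathbb Z_{N_1}$ and $G_r:\calY^n\to\mathbb Z_{N_2}$, for $r\ge0$, be independent uniformly random functions. Keep the decoding rule, and use the time-invariant encoders
\[
f_j(\bx^j):=\sum_{u=1}^jF_{j-u}(\bx_u),\qquad g_j(\by^j):=\sum_{u=1}^jG_{j-u}(\by_u).
\]
Suppose that $\tilde\bx^t$ first differs from $\bx^t$ in block $l=t-a+1$. For $r\in[0:a-1]$, their codewords at time $l+r$ differ by
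\begin{equation}\label{eq:diff}
D_r=\sum_{u=0}^r\big(F_{r-u}(\tilde\bx_{l+u})-F_{r-u}(\bx_{l+u})\big).
\end{equation}
This is a function of $F_0,\ldots,F_r$. It is uniform given $F_0,\ldots,F_{r-1}$, because $\tilde\bx_l\ne\bx_l$. So all the $D_r$ vanish with probability $N_1^{-a}$. The same argument applies to the second encoder, and the proof of \eqref{eq:event} goes through unchanged.

Now fix the functions $(F,G)$ and let $s=\max\{a,b\}$. The codeword differences, and the ratio of a competitor's probability to that of the true pair, involve only the last $s$ blocks. They do so in the same way for every $t\ge s$. Since the source is i.i.d., $e_{a,b}(F,G):=\Pr(\calE_{a,b}\mid F,G)$ does not depend on $t\ge s$. Hence
\[
\sup_{k\ge1}\Pr\big((\hat\bX_k,\hat\bY_k)\ne(\bX_k,\bY_k)\mid F,G\big)\le\sum_{a,b\ge0:\ \max\{a,b\}\ge T}e_{a,b}(F,G).
\]
By \eqref{eq:event} and \eqref{eq:sum}, the right side has mean at most $(6q)^T$. It is therefore at most $(6q)^T$ for some realization of $(F,G)$. The rest of Section~\ref{sec:proof} applies as before.

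\subsection{Proof of Proposition~\ref{prop:gen}(b)}

Let $\hat H(\bx,\by)$ and $\hat H(\bx|\by)$ be the joint and conditional empirical entropies of one pair of blocks. Keep the random encoders of Section~\ref{sec:proof}. In the decoder and in the definition of $\calE_{a,b}$, replace the probability of a pair by the score $\prod_{j=1}^te^{-n\hat H(\tilde\bx_j,\tilde\by_j)}$. This is minimum entropy decoding, applied block by block.

With $c:=(n+1)^{|\calX||\calY|}$, the standard bounds on types~\cite[Chapter 2]{ck} give
\begin{align*}
\sum_{\tilde\bx}e^{-n\hat H(\tilde\bx|\by)}&\le c,& e^{-n\hat H(\bx|\by)}&\ge P(\bx|\by),\\
\sum_{\tilde\bx,\tilde\by}e^{-n\hat H(\tilde\bx,\tilde\by)}&\le c,& e^{-n\hat H(\bx,\by)}&\ge P(\bx,\by).
\end{align*}
Let $a\ge b$. The number of members of $\calS$ that score at least as high as the true pair is at most the total score of $\calS$ divided by the true score. This ratio is
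\[
\prod_{j\in\calA}\frac{\sum_{\tilde\bx}e^{-n\hat H(\tilde\bx|\by_j)}}{e^{-n\hat H(\bx_j|\by_j)}}\ \prod_{j\in\calB}\frac{\sum_{\tilde\bx,\tilde\by}e^{-n\hat H(\tilde\bx,\tilde\by)}}{e^{-n\hat H(\bx_j,\by_j)}}\le\frac{c^a}{\pi},
\]
with $\pi$ as in \eqref{eq:pi}. The case $b\ge a$ is symmetric. Thus Lemma~\ref{lem:fbl} holds with $c^\rho q$ in place of $q$. For $\rho=\lambda\xi_n$ we have $\log c^\rho=O(\xi_n\log n)=o(n\xi_n^2)$, because $n\xi_n\ge\sqrt n$ for large $n$. The limit in Section~\ref{sec:asym} is therefore unchanged.

\end{document}
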